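\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\tpi}{\widetilde{\pi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Rel-u.p.e of induced factor maps]{Relative uniformly positive entropy of induced factor maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a factor map between two actions of a countably infinite amenable group on compact metric spaces, and assume that the factor is fully supported. Liu and Wei proved that relative uniformly positive entropy of $\pi$ is equivalent to that of the induced map on probability measures, and to that of the induced map on empirical measures of any fixed size. We give a short proof which quotes no result from entropy theory or combinatorics. It rests on two inequalities for covering numbers, one proved by induction and the other by Jensen's inequality.
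\end{abstract}

\maketitle

\section{Introduction}

Uniformly positive entropy (u.p.e) asks that every cover of a dynamical system by two non-dense open sets have positive entropy. Blanchard \cite{B} proposed it as a topological counterpart of the K-property. Its version for factor maps, relative uniformly positive entropy (rel-u.p.e), is due to Glasner and Weiss \cite{GW2}. Huang, Ye and Zhang \cite{HYZ} studied it through relative entropy tuples and proved a product theorem for it.

The comparison of a system with the system induced on its probability measures began with Bauer and Sigmund \cite{BS}. Glasner and Weiss \cite{GW1} showed that zero entropy passes to the induced system. Bernardes, Darji and Vermersch \cite{BDV} showed, for a single transformation, that u.p.e passes in both directions. Liu and Wei \cite{LW} extended this to factor maps and amenable groups, and their theorem is the subject of this paper.

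Throughout, $G$ is a countably infinite discrete amenable group, and a \textbf{$G$-system} $(X,G)$ is an action of $G$ by homeomorphisms of a compact metric space $X$. We write $\M(X)$ for the Borel probability measures on $X$ with the weak*-topology, and for $n\in\N$ we put
$$\M_n(X)=\Big\{\frac1n\sum_{j=1}^n\delta_{x_j}\colon x_1,\dots,x_n\in X\Big\}.$$
The remaining notions are recalled in Section \ref{sec:pre}.

\begin{thm}[Liu--Wei {\cite[Theorem 1.1]{LW}}]\label{main}
Suppose that $\pi\colon(X,G)\to(Y,G)$ is a factor map and $\supp(Y)=Y$. Write $\tpi\colon\M(X)\to\M(Y)$ and $\tpi_n\colon\M_n(X)\to\M_n(Y)$ for the induced factor maps. Then these conditions are equivalent:
\begin{itemize}
\item[(1)] $\pi$ has rel-u.p.e;
\item[(2)] $\tpi_n$ has rel-u.p.e for some $n\in\N$;
\item[(3)] $\tpi_n$ has rel-u.p.e for all $n\in\N$;
\item[(4)] $\tpi$ has rel-u.p.e.
\end{itemize}
\end{thm}

Like the proof in \cite{LW}, ours works with combinatorial independence. It is simpler in three places.

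The main change is in the implication $(4)\Rightarrow(1)$. In \cite{LW}, an independence set for points is extracted from one for measures. This takes two applications of Markov's inequality, a pigeonhole argument, Stirling's formula and the Sauer--Shelah lemma. Such an extraction is also the key step in the later work of Li and Liu \cite{LL} on IE-tuples of $\M(X)$ and of Liu and Qiao \cite{LQ} on relative entropy. In \cite{BDV}, where $Y$ is a point, a covering number is bounded directly, by means of a Banach space lemma from \cite{GW1}. We also bound the covering number directly, but need only Jensen's inequality and the fact that $2^5>3^3$ (Lemma \ref{jensen}). The same lines prove $(2)\Rightarrow(1)$. The device is the classical exponential moment bound for a maximum \cite[Section 2.5]{BLM}, and averages over random signs were used for induced systems by Kerr \cite{K}. Its advantage here is that the bound on each fiber can simply be integrated over $Y$.

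Next, the proof of $(1)\Rightarrow(3),(4)$ in \cite{LW} goes through a product theorem, for which $X$ is first shown to be fully supported by constructing an intermediate factor. It also uses a long explicit approximation \cite[Lemma 4.1]{LW}. We keep the reduction to empirical measures from \cite{BDV,LW} and the nested choice of independence sets from \cite{KL,LW}. The intermediate factor is replaced by the remark that an open subset of $X$ either meets a nontrivial fiber or is lifted from $Y$. The explicit approximation is replaced by the standard relatively independent coupling; compare the use of couplings in \cite[Theorem 1.1]{LL}.

Finally, \cite{LW} quotes a relative form of the theorem of Huang--Ye \cite{HY} and Kerr--Li \cite{KL} that positive entropy is equivalent to independence. We prove it from a short induction (Lemma \ref{halving}). The halving idea in that induction belongs to Alon, Hanneke, Holzman and Moran \cite[Theorem 12]{AHHM}. It builds on Pajor's count of shattered sets \cite{P} and was applied to dynamics by Gao, Ma, Rong and Tran \cite{GMRT}. We only replace their algorithm by an inequality that can be proved inductively.

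Liu and Wei also prove that openness of $\pi$ and of $\tpi$ are equivalent. That statement plays no part in Theorem \ref{main} and goes back to Ditor and Eifler \cite{DE,E}, so we do not treat it.

Section \ref{sec:pre} contains the definitions and the three textbook facts about measures that we use. Section \ref{sec:ind} relates entropy to independence. Sections \ref{sec:up} and \ref{sec:down} prove the two directions of Theorem \ref{main}.

\section{Preliminaries}\label{sec:pre}

We put $[n]=\{1,\dots,n\}$, write $A^c$ for the complement of $A$, and use natural logarithms.

\subsection{Amenable groups}
Let $\F(G)$ be the family of nonempty finite subsets of $G$. We fix a \textbf{F{\o}lner sequence} $\{F_r\}_{r\in\N}$ in $\F(G)$, so that $|gF_r\,\Delta\,F_r|/|F_r|\to0$ for each $g\in G$. It follows that $|E^{-1}F_r|/|F_r|\to1$ for each $E\in\F(G)$.

\subsection{Induced systems}
A \textbf{factor map} $\pi\colon(X,G)\to(Y,G)$ is a continuous equivariant surjection, and its \textbf{fibers} are the sets $\pi^{-1}(y)$, $y\in Y$. The induced actions and factor maps are given by $g\mu=\mu\circ g^{-1}$ and $\tpi\mu=\mu\circ\pi^{-1}$. To treat all cases together, we set
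$$\M_\infty(X)=\M(X)\quad\text{and}\quad\tpi_\infty=\tpi.$$
The following facts hold for all compact metric spaces and continuous surjections between them (see \cite[Section 17]{Ke}).
\begin{itemize}
\item[(M1)] $\bigcup_{m\in\N}\M_m(X)$ is dense in $\M(X)$.
\item[(M2)] The map $\mu\mapsto\mu(A)$ is upper semicontinuous if $A$ is closed, and lower semicontinuous if $A$ is open.
\item[(M3)] If $\tpi\mu=\nu$, there is a Borel map $y\mapsto\mu^y\in\M(X)$ such that $\mu=\int\mu^y\,d\nu(y)$ and $\mu^y(\pi^{-1}(y))=1$ for $\nu$-almost every $y$.
\end{itemize}

\subsection{Support}
The \textbf{support} $\supp(Y)$ of $(Y,G)$ is the union of the supports of its invariant probability measures. If $\supp(Y)=Y$, then each nonempty open subset of $Y$ has positive mass for one of these measures.

\subsection{Relative uniformly positive entropy}
For a finite cover $\U$ of $X$ and $K\subseteq X$, let $N(\U,K)$ be the least number of members of $\U$ needed to cover $K$, and let $N(\U|\pi)=\max_{y\in Y}N(\U,\pi^{-1}(y))$. For finite $F\subseteq G$ put $\U_F=\bigvee_{g\in F}g^{-1}\U$, with $\U_\emptyset=\{X\}$. The \textbf{conditional entropy} of $\U$ is
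$$h_{top}(\U,G|\pi)=\lim_{r\to\infty}\frac1{|F_r|}\log N(\U_{F_r}|\pi).$$
The limit is known to exist, although our arguments apply equally to the upper limit. The map $\pi$ has \textbf{rel-u.p.e} if $h_{top}(\U,G|\pi)>0$ for every open cover $\U=\{U_1,U_2\}$ such that some fiber is contained in neither $\overline{U_1}$ nor $\overline{U_2}$.

It is convenient to pass to complements. Call $(A_1,A_2)$ a \textbf{test pair} for $\pi$ if $A_1,A_2$ are disjoint closed subsets of $X$ and some fiber meets both $\Int A_1$ and $\Int A_2$. Then $\pi$ has rel-u.p.e exactly when $h_{top}(\{A_1^c,A_2^c\},G|\pi)>0$ for every test pair.

\section{$\pi$ has rel-u.p.e if and only if its test pairs are independent}\label{sec:ind}

Fix a factor map $\pi\colon(X,G)\to(Y,G)$ for the rest of the paper. Let $A_1,A_2$ be subsets of $X$, not necessarily disjoint. A set $K\subseteq X$ \textbf{shatters} a finite set $I\subseteq G$ for $(A_1,A_2)$ if for each $\sigma\in[2]^I$ there is $x\in K$ with
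$$gx\in A_{\sigma(g)}\quad\text{for all }g\in I.$$
In that case $K$ also shatters every subset of $I$. The empty set is shattered by $K$ exactly when $K\ne\emptyset$.

Let $d(F)$ be the largest size of a subset of $F$ that is shattered by some fiber of $\pi$. The pair $(A_1,A_2)$ is \textbf{independent} with respect to $\pi$ if there is $c>0$ such that $d(F)\ge c|F|$ for all $F\in\F(G)$. This property is preserved when $A_1$ and $A_2$ are enlarged.

\begin{lem}\label{halving}
Let $A_1,A_2\subseteq X$ be disjoint, $\U=\{A_1^c,A_2^c\}$ and $k\in\N$. For finite $F\subseteq G$ and $K\subseteq X$, let $s(F,K)$ be the number of subsets of $F$ shattered by $K$. Then
$$N(\U_F,K)\le(1+2^{-k})^{|F|}\,s(F,K)^k.$$
\end{lem}

\begin{proof}
We use induction on $|F|$, for all $K$ at once. If $F=\emptyset$, both sides are $1$ for nonempty $K$ and $0$ for empty $K$.

Let $F=E\cup\{g\}$ with $g\notin E$. Put $s=s(F,K)$ and $K_i=K\cap g^{-1}A_i$. If one of $K_1,K_2$ shatters $I\subseteq E$, then $K$ shatters $I$. If both do, then $K$ shatters $I\cup\{g\}$ as well. Hence $s(E,K_1)+s(E,K_2)\le s$, and by symmetry we may assume $s(E,K_1)\le s/2$. Also $s(E,K)\le s$. Since $K\setminus K_1\subseteq g^{-1}A_1^c$ and $K_1\subseteq g^{-1}A_2^c$, we obtain
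\begin{align*}
N(\U_F,K)&\le N(\U_E,K)+N(\U_E,K_1)\\
&\le(1+2^{-k})^{|E|}\big(s^k+(s/2)^k\big)=(1+2^{-k})^{|F|}s^k.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{criterion}
Let $A_1,A_2\subseteq X$ be disjoint closed sets and $\U=\{A_1^c,A_2^c\}$. Then $h_{top}(\U,G|\pi)>0$ if and only if $(A_1,A_2)$ is independent. In particular, a factor map has rel-u.p.e if and only if all its test pairs are independent.
\end{prop}

\begin{proof}
No member of $\U$ meets both $A_1$ and $A_2$. So if a fiber shatters $I\subseteq F$, no member of $\U_F$ contains two of the $2^{|I|}$ points that witness this. Thus $N(\U_F|\pi)\ge2^{d(F)}$, and independence implies positive entropy.

Now assume that the pair is not independent, that is, $\inf_E d(E)/|E|=0$. If $\pi^{-1}(y)$ shatters $I$ and $t\in G$, then $\pi^{-1}(t^{-1}y)$ shatters $It$. Hence $d(Et)=d(E)$ for all $E\in\F(G)$. Take $I\subseteq F_r$ of size $d(F_r)$ shattered by a fiber. Each element of $I$ lies in $Et$ for exactly $|E|$ elements $t\in E^{-1}F_r$, so
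$$|E|\,d(F_r)=\sum_{t\in E^{-1}F_r}|I\cap Et|\le|E^{-1}F_r|\,d(E).$$
Therefore $\limsup_r d(F_r)/|F_r|\le d(E)/|E|$ for every $E$, and so $d(F_r)/|F_r|\to0$.

For every fiber $K$, $F\in\F(G)$ and $k\in\N$ we have
$$2^{-kd(F)}s(F,K)\le\sum_{J\subseteq F}2^{-k|J|}=(1+2^{-k})^{|F|}.$$
Lemma \ref{halving} now gives
$$N(\U_F|\pi)\le2^{k^2d(F)}(1+2^{-k})^{(k+1)|F|}.$$
Taking $F=F_r$ and $r\to\infty$, we get $h_{top}(\U,G|\pi)\le(k+1)2^{-k}$ for every $k$. Hence the entropy is zero.
\end{proof}

\section{If $\pi$ has rel-u.p.e, then so do $\tpi_n$ and $\tpi$}\label{sec:up}

The support hypothesis enters only through the next lemma.

\begin{lem}\label{overlap}
Suppose that $\pi$ has rel-u.p.e and $\supp(Y)=Y$. If two open sets $V_1,V_2\subseteq X$ meet a common fiber, then $(V_1,V_2)$ is independent.
\end{lem}

\begin{proof}
Take $x_1\in V_1$ and $x_2\in V_2$ in one fiber. If $x_1\ne x_2$, small closed balls $A_i\subseteq V_i$ about these points form a test pair, and Proposition \ref{criterion} applies.

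If $x_1=x_2$, then $V=V_1\cap V_2$ is nonempty. Any $x\in X$ witnesses every $\sigma$ on the set $\{g\in F\colon gx\in V\}$. So it suffices to find $c>0$ such that
\begin{equation}\label{visits}
\max_{x\in X}|\{g\in F\colon gx\in V\}|\ge c|F|\quad\text{for all }F\in\F(G).
\end{equation}
If $V$ meets a fiber with more than one point, there is a test pair $(A_1,A_2)$ with $A_1\subseteq V$. Its independence, used with $\sigma\equiv1$, gives \eqref{visits}. Otherwise $V=\pi^{-1}(W)$ for the nonempty open set $W=Y\setminus\pi(V^c)$. Choose an invariant $\nu\in\M(Y)$ with $c=\nu(W)>0$. Since $\int\sum_{g\in F}1_W(gy)\,d\nu(y)=c|F|$, some $y$ satisfies $gy\in W$ for at least $c|F|$ elements $g\in F$. Any $x\in\pi^{-1}(y)$ then gives \eqref{visits}.
\end{proof}

\begin{thm}\label{up}
If $\pi$ has rel-u.p.e and $\supp(Y)=Y$, then $\tpi_n$ has rel-u.p.e for every $n\in\N\cup\{\infty\}$.
\end{thm}

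\begin{proof}
Let $(B_1,B_2)$ be a test pair for $\tpi_n$. Take $\mu_i\in\Int B_i$ with $\tpi\mu_1=\tpi\mu_2=\nu$, where interiors are relative to $\M_n(X)$. Consider the compact set $R_\pi=\{(x_1,x_2)\in X\times X\colon\pi(x_1)=\pi(x_2)\}$. We claim that there are $m\in\N$, equal to $n$ if $n$ is finite, and pairs $(x_1^j,x_2^j)\in R_\pi$, $j\in[m]$, with
$$\frac1m\sum_{j=1}^m\delta_{x_i^j}\in\Int B_i\quad\text{for }i\in[2].$$
For finite $n$, write $\mu_i=\frac1n\sum_j\delta_{x_i^j}$. The lists $(\pi(x_1^j))_j$ and $(\pi(x_2^j))_j$ agree up to order, so we only have to renumber. For $n=\infty$, use (M3) to form $\int\mu_1^y\times\mu_2^y\,d\nu(y)$. This is a probability measure on $R_\pi$ with marginals $\mu_1$ and $\mu_2$. By (M1) it can be approximated by elements of $\bigcup_m\M_m(R_\pi)$, and the claim follows because marginals depend continuously on the measure.

By continuity, there are open sets $V_i^j\ni x_i^j$ such that
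\begin{equation}\label{box}
\frac1m\sum_{j=1}^m\delta_{z_j}\in B_i\quad\text{whenever }z_j\in V_i^j\text{ for all }j\in[m].
\end{equation}
By Lemma \ref{overlap}, the $m$ pairs $(V_1^j,V_2^j)$ are independent, say with a common constant $c>0$. Given $F\in\F(G)$, we can therefore choose in turn sets
$$F=I_0\supseteq I_1\supseteq\dots\supseteq I_m$$
and points $y_j\in Y$ such that $|I_j|\ge c|I_{j-1}|$ and $\pi^{-1}(y_j)$ shatters $I_j$ for $(V_1^j,V_2^j)$.

For $\sigma\in[2]^{I_m}$, pick $z_j\in\pi^{-1}(y_j)$ with $gz_j\in V^j_{\sigma(g)}$ for all $g\in I_m$, and put $\mu=\frac1m\sum_j\delta_{z_j}$. By \eqref{box}, $g\mu\in B_{\sigma(g)}$ for all $g\in I_m$. The image $\tpi\mu=\frac1m\sum_j\delta_{y_j}$ does not depend on $\sigma$, so a single fiber of $\tpi_n$ shatters $I_m$. As $|I_m|\ge c^m|F|$, the pair $(B_1,B_2)$ is independent with respect to $\tpi_n$. Proposition \ref{criterion}, applied to $\tpi_n$, completes the proof.
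\end{proof}

\section{If $\tpi_n$ or $\tpi$ has rel-u.p.e, then so does $\pi$}\label{sec:down}

The second inequality bounds a covering number in $X$ from below by shattering in $\M_n(X)$.

\begin{lem}\label{jensen}
Let $n\in\N\cup\{\infty\}$, let $A_1,A_2\subseteq X$ be disjoint closed sets, and put
$$\U=\{A_1^c,A_2^c\},\qquad B_i=\{\mu\in\M_n(X)\colon\mu(A_i)\ge2/3\}.$$
If a fiber of $\tpi_n$ shatters $I\in\F(G)$ for $(B_1,B_2)$, then
$$N(\U_I|\pi)\ge(32/27)^{|I|/3}.$$
\end{lem}

\begin{proof}
For $\sigma\in[2]^I$ define
$$S_\sigma(x)=\sum_{g\in I}1_{A_{\sigma(g)}}(gx)\quad\text{and}\quad\phi_\sigma(y)=\max_{x\in\pi^{-1}(y)}2^{S_\sigma(x)}.$$
The function $\phi_\sigma$ is Borel, since $\{\phi_\sigma\ge a\}$ is the image under $\pi$ of the compact set $\{2^{S_\sigma}\ge a\}$.

Fix $y\in Y$. Cover $\pi^{-1}(y)$ by sets $\bigcap_{g\in I}g^{-1}A^c_{\tau(g)}$, $\tau\in T$, where $T\subseteq[2]^I$ and $|T|\le N(\U_I|\pi)$. On the set indexed by $\tau$, we have $S_\sigma\le|\{g\in I\colon\sigma(g)\ne\tau(g)\}|$. Hence
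\begin{equation}\label{upper}
\sum_{\sigma\in[2]^I}\phi_\sigma(y)\le\sum_{\tau\in T}\sum_{\sigma\in[2]^I}2^{|\{g\colon\sigma(g)\ne\tau(g)\}|}=3^{|I|}|T|\le3^{|I|}N(\U_I|\pi).
\end{equation}

By hypothesis there are measures $\mu_\sigma$, all with the same image $\nu\in\M(Y)$, such that $g\mu_\sigma\in B_{\sigma(g)}$ for all $g\in I$. Thus $\int S_\sigma\,d\mu_\sigma\ge2|I|/3$, and Jensen's inequality gives
$$\int\phi_\sigma\,d\nu=\int\phi_\sigma\circ\pi\,d\mu_\sigma\ge\int2^{S_\sigma}\,d\mu_\sigma\ge2^{2|I|/3}.$$
Integrating \eqref{upper} against $\nu$, we get $2^{5|I|/3}\le3^{|I|}N(\U_I|\pi)$, as required.
\end{proof}

\begin{thm}\label{down}
If $\tpi_n$ has rel-u.p.e for some $n\in\N\cup\{\infty\}$, then $\pi$ has rel-u.p.e.
\end{thm}

\begin{proof}
Let $(A_1,A_2)$ be a test pair for $\pi$, with points $x_i\in\Int A_i$ in one fiber. Define $\U$ and $B_i$ as in Lemma \ref{jensen}. The sets $B_1,B_2$ are disjoint. By (M2), $B_i$ is closed and contains the open neighbourhood $\{\mu\in\M_n(X)\colon\mu(\Int A_i)>2/3\}$ of $\delta_{x_i}$. Since $\tpi\delta_{x_1}=\tpi\delta_{x_2}$, the pair $(B_1,B_2)$ is a test pair for $\tpi_n$.

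By Proposition \ref{criterion}, there is $c>0$ such that every $F\in\F(G)$ has a subset $I$ of size at least $c|F|$ shattered by a fiber of $\tpi_n$. Lemma \ref{jensen} yields
$$N(\U_F|\pi)\ge N(\U_I|\pi)\ge(32/27)^{c|F|/3}.$$
Hence $h_{top}(\U,G|\pi)\ge\frac c3\log\frac{32}{27}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{up}, (1) implies (3) and (4). Clearly (3) implies (2). By Theorem \ref{down}, each of (2) and (4) implies (1).
\end{proof}

\end{document}
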